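\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of compactness for minimal hypersurfaces\\ with bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sharp's compactness theorem \cite{Sh} for embedded minimal hypersurfaces with bounded index and volume, including its description of the limit. The proof uses no regularity theory for varifolds and constructs no Jacobi field.
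\end{abstract}

\section{Introduction}

Minimal hypersurfaces with bounded volume and curvature subconverge smoothly, and the point of a compactness theorem is to replace the curvature bound by something easier to check. For embedded surfaces in a closed three-manifold of positive Ricci curvature, Choi--Schoen \cite{CS} showed that a genus bound is enough. Hsiang's minimal spheres \cite{H} show that topology cannot play this role in higher dimensions. Sharp \cite{Sh} proved that the Morse index can, for hypersurfaces $M^n\subset N^{n+1}$ of bounded volume with $2\le n\le 6$. Here $\ind(M)$ is the largest dimension of a space of compactly supported normal fields on which
\[
Q(v,v)=\int_M |\nabla^\perp v|^2-|A|^2|v|^2-\Ric_N(v,v)
\]
is negative definite, and $M$ is stable if its index is zero. We also use the form
\[
q(f,f)=\int_M|\nabla f|^2-\big(|A|^2+\Ric_N(\nu,\nu)\big)f^2
\]
on functions. It does not see the sign of the unit normal $\nu$, so it is defined even for one-sided $M$. For two-sided $M$ we have $q(f,f)=Q(f\nu,f\nu)$.

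The curvature estimate of Schoen--Simon \cite{SS} quickly gives smooth convergence away from a finite set $\Y$. Three things then remain to be shown, and \cite{Sh} treats them as follows.
\begin{enumerate}
\item \emph{The limit is smooth across $\Y$.} This comes from Allard's compactness theorem \cite{A} and the Schoen--Simon theory of \emph{singular} stable hypersurfaces, which is extended in an appendix to cover $n=2$.
\item \emph{One-sheeted convergence is smooth across $\Y$.} This comes from Allard's regularity theorem.
\item \emph{Several sheets force stability.} The gap between the sheets is normalised and shown, by the Harnack inequality, to converge to a Jacobi field off $\Y$. A barrier argument bounds this field, so that it extends across $\Y$. One-sided limits are handled with the universal cover and Frankel's theorem.
\end{enumerate}
Ambrozio--Carlotto--Sharp \cite{ACS1} give a shorter route to the first two points through tangent cones and Allard's theorem, and refer to \cite{Sh} for the third. Later refinements and extensions include \cite{ACS2,CKM,D,Z}.

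We obtain all three points from two elementary lemmas. The first (Lemma \ref{two}) settles the third point before any limit is taken. The difference $w$ of two minimal graphs lies \emph{exactly} in the kernel of a symmetric form close to $q$, namely the Hessian of area averaged between the graphs. If $w>0$ this form is non-negative, and if $w$ changes sign it vanishes on a two-dimensional space. Reversing the normal does not change the form. All four of Sharp's assertions about the stability and sidedness of the limit follow, with no Harnack inequality, no estimate near $\Y$ and no covering space.

The second (Lemma \ref{one}) says that a minimal hypersurface in a thin cylinder, bounded by a single small graph, is itself a graph. It is proved by the maximum principle, and it serves for both of the first two points. As a result we need neither of Allard's theorems, and we apply the Schoen--Simon estimate only to smooth hypersurfaces. Nothing heavier takes their place: every result we quote is already used in \cite{Sh}, directly or within \cite{SS}.

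The ingredients have a history. Averaging the linearised equation is a classical device. The identity \eqref{picone} goes back to Jacobi and Picone, and underlies the stability criterion of Fischer-Colbrie--Schoen \cite{FCS}. It is well known that points do not affect stability or index, and \cite{ACS1} uses this to bound the index of the limit. The Lipschitz stability radius is taken from Song \cite{So}, and stability outside a compact set from Fischer-Colbrie \cite{FC}. The minimal graphs in Lemma \ref{one}, and the idea of removing a point singularity with them, are due to White \cite{W}; see also \cite{ACS2}. In \cite{Sh} the same graphs are the barriers for the Jacobi field. The splitting into one-sheeted pieces in Claim 2 appears in \cite{CDL} and \cite[Appendix B]{Z}, where it is followed by Allard's theorem. Our contribution is the reduction of the whole theorem to the two lemmas, and in particular the use of the averaged form in place of a limiting Jacobi field.

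\section{Statement of results}

Throughout, $2\le n\le6$ and $N^{n+1}$ is a smooth closed Riemannian manifold, with open geodesic balls $B_r(x)$. Fix $\rho_0>0$ below the injectivity radius, such that $d(x,\cdot)^2$ is strictly convex on $B_{\rho_0}(x)$ for every $x$. A \emph{hypersurface in} an open set $U$ is smooth, embedded, without boundary and relatively closed in $U$. It need not be connected.

We quote two theorems on smooth stable hypersurfaces. Orientability is automatic in both, because the ambient set is simply connected.

\begin{theorem}[{Schoen--Simon \cite[Corollary 1]{SS}, smooth case}]\label{ss}
Let $S$ be a stable minimal hypersurface in $B_r(x)$, where $x\in S$, $r\le\rho_0$ and $\h^n(S)\le\mu r^n$. Then $|A|(x)\le C/r$ with $C=C(N,\mu)$.
\end{theorem}

\begin{theorem}[{Simons \cite{Si}; see also \cite[Appendix B]{S}}]\label{cone}
If a connected stable minimal hypersurface in $\R^{n+1}\sm\{0\}$ is invariant under dilations, then its closure is a hyperplane.
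\end{theorem}

We say that $S_k\to S$ \emph{smoothly in $U$} if two conditions hold. Each point of $U\sm S$ has a neighbourhood which $S_k$ eventually misses. Each point of $S$ has a neighbourhood in which $S_k$ is eventually a union of $m\ge1$ disjoint normal graphs over $S$, of functions tending to zero in $C^\infty$. The \emph{number of sheets} $m$ is locally constant on $S$.

\begin{theorem}[{Sharp \cite[Theorem 2.3]{Sh}}]\label{main}
Let $M_k\subset N$ be closed, connected, embedded minimal hypersurfaces with $\h^n(M_k)\le\Lambda$ and $\ind(M_k)\le I$. After passing to a subsequence, there are a closed, connected, embedded minimal hypersurface $M$, an integer $m\ge1$ and a set $\Y\subset M$ of at most $I$ points such that $M_k\to mM$ as varifolds, $M_k\to M$ smoothly with $m$ sheets in $N\sm\Y$, and
\[
m\,\h^n(M)\le\Lambda,\qquad \ind(M)\le I.
\]
If $M_k\ne M$ for all large $k$, then the following also hold.
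\begin{itemize}
\item When $m=1$, one can take $\Y=\emptyset$, and
\begin{itemize}
\item[(a)] if $M$ is two-sided and misses $M_k$ for all large $k$, then $M$ is stable;
\item[(b)] if $M$ is two-sided and meets $M_k$ for all large $k$, then $\ind(M)\ge1$.
\end{itemize}
\item When $m\ge2$,
\begin{itemize}
\item[(c)] if $\Ric_N>0$, then $M$ is not one-sided;
\item[(d)] if $M$ is two-sided, then $M$ is stable.
\end{itemize}
\end{itemize}
\end{theorem}

Sharp's extension of the Choi--Schoen theorem is an immediate consequence.

\begin{cor}[\cite{Sh}]
If $\Ric_N>0$, the closed, connected, embedded minimal hypersurfaces with volume at most $\Lambda$ and index at most $I$ form a compact set under smooth one-sheeted convergence.
\end{cor}

\begin{proof}
Any limit has $q(1,1)<0$, so (c) and (d) exclude $m\ge2$.
\end{proof}

\section{Supporting results}

Besides basic elliptic theory \cite{GT,M}, we use four standard facts.

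\emph{Monotonicity} \cite[\S17]{S}. There is $\mu=\mu(N,\Lambda)$ such that every closed minimal hypersurface $S$ of volume at most $\Lambda$ satisfies
\begin{equation}\label{area}
\h^n(S\cap B_r(x))\le\mu r^n\qquad(x\in N,\ r\le\rho_0).
\end{equation}

\emph{The maximum principle.} Say that a set $S$ is \emph{touched} at $p\in S$ if, near $p$, it lies weakly on one side of a smooth hypersurface through $p$. If one minimal hypersurface is touched at $p$ by another, then the two coincide near $p$.

\emph{Arzel\`a--Ascoli.} Let $S_k$ be hypersurfaces in $U$, minimal for smoothly converging metrics, with locally uniform bounds on volume and on $|A|$. Then a subsequence converges smoothly in $U$ to a minimal hypersurface, possibly empty.

\emph{Points have zero capacity.} On a closed hypersurface, the smooth functions (or normal fields) vanishing near a given finite set are dense in $H^1$. This follows from a logarithmic cut-off, since $n\ge2$.

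\begin{lemma}\label{index}
Let $S$ be a minimal hypersurface in $U$.
\begin{itemize}
\item[(i)] If $\ind(S)\le I$, then $S$ cannot be unstable in each of $I+1$ disjoint open sets, and $S$ is stable outside some compact subset.
\item[(ii)] If $S_k\to S$ smoothly in $U$, with $S_k$ minimal for smoothly converging metrics, then $\ind(S)\le\liminf\ind(S_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fields with disjoint supports are $Q$-orthogonal. This gives both assertions; for the second, remove the supports of a basis of a largest space on which $Q$ is negative definite.

(ii) Let $Q$ be negative definite on a finite-dimensional space $W$. Extend $m^{-1/2}v$, linearly in $v\in W$, to a compactly supported vector field $X_v$ on $U$. The forms $v\mapsto Q_{S_k}(X_v^\perp,X_v^\perp)$ converge to $Q$ on $W$, so they are eventually negative definite.
\end{proof}

The next lemma contains everything we need about the stability of the limit.

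\begin{lemma}\label{two}
Let $M\subset N$ be a closed minimal hypersurface. There is a constant $C$ such that the following hold for all small $\delta>0$.
\begin{itemize}
\item[(i)] Suppose that a minimal hypersurface lying over an open set $\Omega\subset M$ is, for each local choice of $\nu$, the union of two normal graphs $u<v$ of $C^1$ norm at most $\delta$. Then
\[
q(f,f)\ge-C\delta\|f\|_{H^1}^2\qquad\text{for all }f\in C_c^\infty(\Omega).
\]
\item[(ii)] Suppose that $M$ is two-sided, and that $w\in C^\infty(M)$ has $C^1$ norm at most $\delta$ and a minimal normal graph. Let $w^\pm=\max(\pm w,0)$. Then
\[
q(f,f)\le C\delta\|f\|_{H^1}^2\qquad\text{for all }f\in\operatorname{span}(w^+,w^-).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\nu$ locally. In the coordinates $(x,z)\mapsto\exp_x(z\nu)$ the metric is $dz^2+\gamma_z$. Writing $Ju=(u,du)$, the graph of $u$ has area $\int F(x,Ju)$, where
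\begin{align*}
F(x,z,p)&=\sqrt{\det(\gamma_0^{-1}\gamma_z)}\,\sqrt{1+|p|^2_{\gamma_z}}\\
&=1+\tfrac12|p|^2-\tfrac12\big(|A|^2+\Ric_N(\nu,\nu)\big)z^2+O(|z|^3+|p|^3).
\end{align*}
We suppress $x$ and use primes for derivatives in $(z,p)$. Then $q(f,f)=\int F''(0)(Jf,Jf)$. In case (i) put $w=v-u$, and in case (ii) put $u=0$, $v=w$. Define the symmetric forms
\[
b=\int_0^1F''(Ju+tJw)\,dt,\qquad B(f,h)=\int b(Jf,Jh).
\]
Since $|b-F''(0)|\le C\delta$, we have $|B(f,f)-q(f,f)|\le C\delta\|f\|^2_{H^1}$. Since both graphs are minimal, every compactly supported Lipschitz function $h$ satisfies
\begin{equation}\label{kernel}
B(w,h)=\int\big(F'(Jv)-F'(Ju)\big)(Jh)=0.
\end{equation}

(i) Reversing $\nu$ replaces $(u,v)$ by $(-v,-u)$ and $F(z,p)$ by $F(-z,-p)$. This leaves $w$ unchanged, and also $b$ (substitute $1-t$ for $t$). So $w$ and $b$ are defined on all of $\Omega$, and \eqref{kernel} holds there by a partition of unity. Write $f=w\phi$ and $\xi=(0,d\phi)$. Then $Jf=\phi Jw+w\xi$ and $J(w\phi^2)=\phi^2Jw+2w\phi\,\xi$, so
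\begin{equation}\label{picone}
B(f,f)=B(w,w\phi^2)+\int w^2\,b(\xi,\xi).
\end{equation}
The first term vanishes by \eqref{kernel}, and $b(\xi,\xi)\ge(1-C\delta)|d\phi|^2$. Hence $B(f,f)\ge0$.

(ii) At almost every point one of $Jw^+$, $Jw^-$ vanishes, so $B(w^+,w^-)=0$. Taking $h=w^\pm$ in \eqref{kernel} then gives $B(w^\pm,w^\pm)=0$. Hence $B$ vanishes on the span of $w^+$ and $w^-$.
\end{proof}

For the last lemma let $D\subset\R^n$ be the closed unit disc, let $Z=D\times[-1,1]$, and let $Z^*$ be the interior of $Z$ with the origin removed. Write $g_E$ for the Euclidean metric and fix $\alpha\in(0,1)$.

\begin{lemma}\label{one}
There is $\eps>0$ with the following property. Let $g$ be a smooth metric on $Z$ with $\|g-g_E\|_{C^4}<\eps$, and let $S\subset D\times[-\eps,\eps]$ be the closure of a $g$-minimal hypersurface in $Z^*$. Suppose that
\begin{itemize}
\item[(i)] the part of $S$ over $\partial D$ is the graph of a function $\psi$ with $\|\psi\|_{C^3}<\eps$;
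\item[(ii)] if $0\in S$ and $S$ is touched at $0$, then $S$ is smooth near $0$.
\end{itemize}
Then $S$ is the graph of a solution $v$ of the minimal surface equation of $g$ on $D$, with $\|v\|_{C^{2,\alpha}}<1$.
\end{lemma}

\begin{proof}
At $g=g_E$, $v=0$, the minimal surface equation linearises to Laplace's equation, and $v\mapsto(\Delta v,v|_{\partial D})$ is an isomorphism from $C^{2,\alpha}(D)$ to $C^{0,\alpha}(D)\times C^{2,\alpha}(\partial D)$. The implicit function theorem therefore gives $\tau>0$ such that, for small $\eps$ and $|t|\le\tau$, there are solutions $v_t$ with boundary values $\psi+t$ and $\|v_t\|_{C^{2,\alpha}}<1$. They are smooth in the interior, depend continuously on $(g,\psi,t)$, and equal the constant $t$ when $(g,\psi)=(g_E,0)$. After decreasing $\eps$ we thus have $v_\tau>\eps$ and $v_{-\tau}<-\eps$.

Suppose that $S$ has a point above the graph of $v_0$. Then $\max_{(x,z)\in S}(z-v_t(x))$ is positive at $t=0$ and negative at $t=\tau$, so it vanishes at some $t>0$. The graph of this $v_t$ touches $S$ along a non-empty compact set, which has no point over $\partial D$ by (i). By (ii), $S$ is smooth near this set, so the maximum principle shows that the set is open in the graph. This contradicts the connectedness of $D$. In the same way, $S$ has no point below the graph of $v_0$.

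Hence $S\cap Z^*$ is a non-empty, open and closed subset of the connected manifold $\operatorname{graph}(v_0)\cap Z^*$. It follows that $S=\operatorname{graph}(v_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{Claim 1: A subsequence converges smoothly away from at most $I$ points.}
For $x\in N$ let
\[
r_k(x)=\sup\{r\in[0,\rho_0]: M_k\text{ is stable in }B_r(x)\}.
\]
Stability passes to smaller sets, so $r_k$ is $1$-Lipschitz. Pass to a subsequence along which $r_k$ converges uniformly, and let $\Y$ be the zero set of the limit. In any fixed ball centred on $\Y$, the hypersurface $M_k$ is unstable for all large $k$. So $\Y$ has at most $I$ points, by Lemma \ref{index}(i).

Theorem \ref{ss} and \eqref{area} give $r_k|A_{M_k}|\le C$. Hence a further subsequence converges smoothly in $N\sm\Y$ to a minimal hypersurface $\Sigma$, which proves the claim. The limit $\Sigma$ inherits \eqref{area}, and $\ind(\Sigma)\le I$ by Lemma \ref{index}(ii).

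Let $y\in\Y$ and let $r$ be small. For large $k$ the connected hypersurface $M_k$ meets $B_r(y)$. It is not contained in this ball, since $d(y,\cdot)^2$ would then be strictly subharmonic on $M_k$. So $M_k$ meets $\partial B_r(y)$, and therefore $\Sigma$ does too. Thus $M:=\Sigma\cup\Y$ is the closure of $\Sigma$ and the Hausdorff limit of the $M_k$. In particular it is non-empty, compact and connected.

\paragraph{Claim 2: $M$ is a smooth embedded minimal hypersurface.}
Fix $y\in\Y$ and work in normal coordinates centred at $y$.

\emph{Blow-ups are hyperplanes.} By Lemma \ref{index}(i), $\Sigma$ is stable in a punctured ball about $0$. Theorem \ref{ss}, applied in $B_{|x|/2}(x)$, gives $|A|(x)\le C/|x|$ near $0$. So every sequence $s_j\to0$ has a subsequence along which $\Sigma/s_j$ converges smoothly in $\R^{n+1}\sm\{0\}$ to a minimal hypersurface $T$. This limit is non-empty, and it is stable by Lemma \ref{index}(ii).

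By \eqref{area}, cutting off a vector field at radius $s$ changes the first variation of $\Sigma$ by $O(s^{n-1})$. So $\Sigma$ is stationary across $0$, and the monotonicity formula shows that $T$ is a cone \cite[\S19]{S}. By Theorem \ref{cone} its components are punctured hyperplanes. Any two of these would meet, so $T$ is a single punctured hyperplane.

\emph{Each component has one sheet.} The function $|x|$ has no critical points on $\Sigma$ near $0$. Otherwise, rescaling at such points would give a cone $T$ tangent to the unit sphere. So for small $\rho$ the map $|x|:\Sigma\cap B_\rho(y)\to(0,\rho)$ is a proper submersion, and hence a trivial fibration. Each component $\Sigma'$ of $\Sigma\cap B_\rho(y)$ therefore meets every sphere $\{|x|=s\}$, $0<s<\rho$, in a non-empty connected set. The rescalings $\Sigma'/s_j$ subconverge smoothly to $T$ as well. Over an annulus in $T$ their sheets are ordered by height, so different sheets meet the unit sphere in different components. Hence there is only one sheet.

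\emph{Each component extends smoothly.} Put $S=\Sigma'\cup\{0\}$. We first check condition (ii) of Lemma \ref{one}. Suppose that $S$ is touched at $0$ by a hypersurface with tangent plane $P$. Every blow-up lies on one side of $P$, and so equals $P\sm\{0\}$. Thus $\Sigma'/s\to P\sm\{0\}$ smoothly with one sheet as $s\to0$. This says that, near $0$, $S$ is the graph over $P$ of a function $u$ with $u=o(|x|)$ and $Du=o(1)$. Then $u$ is a $C^1$ weak solution of the minimal surface equation across $0$, so it is smooth \cite{M}. Hence (ii) holds.

Now take any blow-up sequence, and rotate so that its limit $T$ is horizontal. For large $j$, the set $(S/s_j)\cap Z$ with the rescaled metric satisfies all the hypotheses of Lemma \ref{one}. So $S$ is a smooth minimal graph near $0$.

\emph{There is only one component.} Two components would give two smooth minimal graphs, both tangent to $T$, which meet only at $0$. Their difference has one sign, because a punctured disc is connected. This contradicts the maximum principle, and the claim is proved.

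\medskip
It follows that $\Sigma=M\sm\Y$ is connected, so the number of sheets $m$ is constant. By \eqref{area} no volume concentrates at $\Y$. Therefore $M_k\to mM$ as varifolds and $m\,\h^n(M)\le\Lambda$. Since points have zero capacity, $\ind(M)=\ind(\Sigma)\le I$.

\paragraph{Claim 3: If $m=1$, the convergence is smooth everywhere.}
Take normal coordinates at $y\in\Y$ with $T_yM$ horizontal. Dilate them by a fixed large factor, so that $Z$ contains no other point of $\Y$, the rescaled metric satisfies $\|g-g_E\|_{C^4}<\eps$, and $M\cap Z$ is the graph of a function $v$ with $C^3$ norm much smaller than $\eps$. Away from $0$ the convergence is smooth with one sheet, and each $M_k$ is smooth. So Lemma \ref{one} applies to $M_k\cap Z$ for large $k$, and this set is a minimal graph $v_k$ with $\|v_k\|_{C^{2,\alpha}}<1$. By interior Schauder estimates, $v_k\to v$ smoothly near $0$.

\paragraph{Claim 4: Assertions (a), (c) and (d) hold.}
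Suppose that $m\ge2$, or that $m=1$ and $M_k\cap M=\emptyset$ for large $k$. Let $f\in C_c^\infty(M\sm\Y)$, and choose an open set $\Omega\subset\subset M\sm\Y$ containing its support. Apply Lemma \ref{two}(i) over $\Omega$: to the two outermost sheets of $M_k$ in the first case, and to $M_k\cup M$ in the second. As $k\to\infty$ we may let $\delta\to0$, so $q(f,f)\ge0$.

Since points have zero capacity, $q\ge0$ on all of $H^1(M)$. For two-sided $M$ this is stability, which proves (a) and (d). Whether or not $M$ is two-sided, $q(1,1)\ge0$ rules out $\Ric_N>0$, which proves (c).

\paragraph{Claim 5: Assertion (b) holds.}
By Claim 3, for large $k$ the hypersurface $M_k$ is the normal graph of some $w_k\in C^\infty(M)$, with $\delta_k:=\|w_k\|_{C^1}\to0$. The function $w_k$ vanishes somewhere but not everywhere, so it changes sign by the maximum principle. Hence $w_k^+$ and $w_k^-$ span a two-dimensional space.

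Since $M$ is connected, the two lowest eigenvalues of $q$ satisfy $\lambda_1<\lambda_2$. Choose $f_k\in\operatorname{span}(w_k^+,w_k^-)$ with $\|f_k\|_{L^2}=1$, orthogonal in $L^2$ to the first eigenfunction. We have $\|f_k\|^2_{H^1}\le q(f_k,f_k)+C'$ with $C'$ independent of $k$, so Lemma \ref{two}(ii) gives
\[
\lambda_2\le q(f_k,f_k)\le\frac{CC'\delta_k}{1-C\delta_k}\longrightarrow0.
\]
Thus $\lambda_1<\lambda_2\le0$, and $\ind(M)\ge1$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The positive Jacobi field which \cite{Sh} constructs in cases (a) and (d) is not part of the theorem, but a well-known barrier argument now recovers it. Let $\varphi>0$ be the first eigenfunction of $q$; we know that $\lambda_1\ge0$. The graph of $t\varphi$ has mean curvature $t\lambda_1\varphi+O(t^2)$. If $\lambda_1>0$, the neighbourhoods $\{|z|\le t\varphi\}$ of $M$ would therefore be strictly mean convex for small $t>0$. For large $k$, the hypersurface $M_k\neq M$ would touch from inside the boundary of the smallest one containing it, which is impossible. So $\lambda_1=0$ and $\varphi$ is a Jacobi field.
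\end{remark}

\end{document}
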